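\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\vef}[1]{\mathbf{P}_{#1}}
\newcommand{\vf}[1]{\mathbf{Q}_{#1}}

\title{On Order Dimension and Outerplanarity: a Parity Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Brightwell and Trotter, the vertex-edge-face poset $\vef{M}$
and the vertex-face poset $\vf{M}$ of a planar map $M$ have dimension at most
four. Felsner and Nilsson found two obstructions to dimension three:
\begin{itemize}
\item a subdivided $K_4$ in $M$ forces $\dim(\vf{M})=\dim(\vef{M})=4$;
\item a subdivided $K_{2,3}$ in $M$ or in its dual forces $\dim(\vef{M})=4$.
\end{itemize}
Thus $\dim(\vef{M})\le3$ is possible only if the graphs of $M$ and of its dual
are outerplanar. We derive both obstructions from one count modulo~2. The
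count takes place on the given subdivision and requires no analysis of how
the rest of the map is attached to it.
\end{abstract}

\section{Introduction}

This note concerns lower bounds for the dimension of the incidence posets of
planar maps. A \emph{planar map} $M$ is a finite multigraph drawn in the plane
without crossings, and $M^*$ denotes its dual. The map is \emph{weakly
outerplanar} if its graph has some plane drawing with all vertices on the
outer face.

Ordering the vertices, edges and faces of $M$ by incidence gives the
\emph{vertex-edge-face poset} $\vef{M}$; the outer face is included. Leaving
out the edges gives the \emph{vertex-face poset} $\vf{M}$. A \emph{realizer}
of a poset is a family of linear orders whose intersection is the poset, and
the \emph{dimension} is the least size of a realizer~\cite{DM}. Clearly
$\dim(\vf{M})\le\dim(\vef{M})$.

Schnyder~\cite{Sch} showed that a graph is planar exactly when its vertex-edge
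poset has dimension at most three. Adding the faces costs at most one more
linear order.

\begin{thm}[Brightwell and Trotter \cite{BT97}]\label{thm:bt}
Every planar map $M$ satisfies $\dim(\vef{M})\le4$.
\end{thm}

For 3-connected maps, already $\vf{M}$ has dimension four~\cite{BT93}. Felsner
and Nilsson showed that far less than 3-connectivity is needed.

\begin{thm}[Felsner and Nilsson \cite{FN}]\label{thm:main}
Let $M$ be a planar map.
\begin{itemize}
\item[\rm(i)] A subdivision of $K_4$ in $M$ implies
  $\dim(\vf{M})=\dim(\vef{M})=4$.
\item[\rm(ii)] A subdivision of $K_{2,3}$ in $M$ or in $M^*$ implies
  $\dim(\vef{M})=4$.
\item[\rm(iii)] Both $M$ and $M^*$ are weakly outerplanar whenever
  $\dim(\vef{M})\le3$.
\end{itemize}
\end{thm}

Their proof is the only earlier one we know. For (i), it splits the map along
cut vertices and separating pairs and then invokes the lower bound
of~\cite{BT93}. For (ii), it uses (i) to exclude subdivisions of $K_4$ and
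takes a maximal family of internally disjoint paths between the two vertices
of degree three. Three structural claims about the faces and shortcuts along
these paths produce disjoint fences in $\vef{M}$, and a further argument shows
that such fences rule out three linear orders.

\subsection{Our contributions}

In Section~\ref{sec:proof} we give a shorter proof of Theorem~\ref{thm:main}.
From three linear orders we define a bit $r(v,e)$ for each vertex $v$ and edge
$e$. These bits have even sum along every cycle that avoids $v$
(Lemma~\ref{lem:cycle}). On a subdivided $K_4$ or $K_{2,3}$, however, a
congruence for pairs of disjoint paths (Lemma~\ref{lem:paths}) shows that one
of these sums is odd.

The connectivity reductions, the lower bound of~\cite{BT93} and the
construction of fences are no longer needed. The two lower bounds use only the
definition of dimension and the Jordan curve theorem. As in~\cite{FN},
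Theorem~\ref{thm:bt} turns ``$>3$'' into ``$=4$'', and the forbidden
subdivisions for outerplanar graphs give (iii).

The style of counting is classical; it goes back to van Kampen, Hanani and
Tutte, see the survey~\cite{Sk}. Lemma~\ref{lem:paths} has the form of their
linear equations for planarity. Its proof is a parity version of the fact that
three linear orders keep disjoint edges from crossing, due to Babai and
Duffus~\cite{BD} and Schnyder~\cite{Sch}. The closest topological statement is
the result of Sch\"oneborn and Ziegler~\cite{SZ} that every drawing of $K_4$
or $K_{2,3}$ has two independent edges that meet or a cycle that winds around
a vertex. For $K_4$ this is the topological Radon theorem in the plane, whose
parity form is stated in~\cite[Theorem~5.2]{Al}. We use none of these results
in the proof. What we add is Lemma~\ref{lem:cycle}, which lets the faces of
the map enter such a count.

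\subsection{Tools from dimension theory}

Let $L_1,L_2,L_3$ be linear orders on the vertices of $M$. A vertex $v$
\emph{dominates} an edge, a walk or a face \emph{in $L_i$} if $v$ is strictly
above all its vertices in $L_i$. If no order is named, we mean that this
happens in at least one of the three.

If $\dim(\vf{M})\le3$, take a realizer with three members, repetitions
allowed, and restrict it to the vertices. The resulting orders have two
properties.
\begin{itemize}
\item[(V)] No vertex is below another vertex in all three orders.
\item[(F)] Each vertex dominates every face not incident with it.
\end{itemize}
Indeed, distinct vertices are incomparable. A vertex $v$ not incident with a
face $F$ is incomparable with $F$, so some member of the realizer puts $v$
above $F$, and hence above the vertices of $F$. If $\dim(\vef{M})\le3$, the
same reasoning gives orders with (V), (F) and a third property.
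\begin{itemize}
\item[(E)] Each vertex dominates every edge not incident with it.
\end{itemize}

\section{Obstructions to dimension at most 3}\label{sec:proof}

Fix orders $L_1,L_2,L_3$ with (V) and (F). We write $u<w$ if $u$ is below $w$
in $L_3$, and let $[u<w]$ be $1$ in that case and $0$ otherwise. All
congruences are modulo~2.

An edge \emph{spans} a vertex $v$ if $v$ lies strictly between its ends in
$L_3$. Put
\[
r(v,e)=
\begin{cases}
1&\text{if $e$ spans $v$ and $v$ dominates $e$ in $L_1$,}\\
0&\text{otherwise.}
\end{cases}
\]
For a walk $W$, let $r(v,W)$ be the sum of $r(v,e)$ over the steps $e$ of $W$.

If $e$ spans $v$, then $v$ does not dominate $e$ in $L_3$. Nor can it dominate
$e$ in both $L_1$ and $L_2$, since one end of $e$ would then be below $v$ in
all three orders. Therefore:
\begin{equation}\label{eq:type}
\text{if $e$ spans $v$ and $v$ dominates $e$ in $L_i$, then
$i\in\{1,2\}$ and $r(v,e)\equiv i$.}
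\end{equation}

\begin{lemma}\label{lem:cycle}
Let $C$ be a cycle of $M$ and $v$ a vertex not on $C$. Then $v$ dominates
every edge of $C$, and $r(v,C)\equiv0$.
\end{lemma}

\begin{proof}
Take the boundary walks of all faces on the side of $C$ that does not contain
$v$. Together they traverse each edge of $C$ once, and every other edge twice
or not at all. So it suffices to prove both assertions for each of these
walks $W$.

The face along $W$ is not incident with $v$, so by (F) there is a single order
$L_i$ in which $v$ dominates all edges of $W$. Since $W$ is closed and avoids
$v$, an even number of its steps span $v$. By \eqref{eq:type} these steps all
have the same value of $r$, and the other steps have value $0$. Hence
$r(v,W)\equiv0$.
\end{proof}

\begin{lemma}\label{lem:paths}
Let $P$ be an $a$--$b$ path and $P'$ a $c$--$d$ path with no common vertex.
If every vertex of either path dominates every edge of the other, then
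\begin{multline}\label{eq:paths}
r(a,P')+r(b,P')+r(c,P)+r(d,P)\\
\equiv[a<c]+[a<d]+[b<c]+[b<d].
\end{multline}
\end{lemma}

\begin{proof}
It is enough to treat single edges $P=ab$ and $P'=cd$. The general case
follows by adding \eqref{eq:paths} over all pairs of an edge of $P$ and an
edge of $P'$: an inner vertex of a path is an end of two of its edges, so its
contributions cancel.

Exchanging the two edges turns the right side $s$ into $4-s$. We may therefore
assume that $a$ is the lowest of the four vertices in $L_3$ and that $c<d$.

\medskip\noindent\textbf{Case 1.} $a<b<c<d$.
The left side is $0$ and the right side is $4$.

\medskip\noindent\textbf{Case 2.} $a<c<b<d$.
The left side is $r(b,cd)+r(c,ab)$ and the right side is $3$. An order in
which $b$ dominates $cd$ differs from an order in which $c$ dominates $ab$.
By \eqref{eq:type}, the left side is congruent to $1+2$.

\medskip\noindent\textbf{Case 3.} $a<c<d<b$.
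The left side is $r(c,ab)+r(d,ab)$ and the right side is $2$. The vertex $a$
dominates $cd$ in $L_1$ or $L_2$, so both $c$ and $d$ must dominate $ab$ in
the other of these two orders. By \eqref{eq:type}, the left side is even.
\end{proof}

\begin{thm}\label{thm:k4}
If $\dim(\vf{M})\le3$, then $M$ has no subdivision of $K_4$.
\end{thm}

\begin{proof}
Take orders with (V) and (F), and suppose there is a subdivision with branch
vertices $a<b<c<d$. Write $P_{uw}$ for the path replacing the edge $uw$, and
$C_u$ for the cycle formed by the three paths that avoid the branch vertex
$u$.

The path $P_{cd}$ lies in both $C_a$ and $C_b$, while each vertex of $P_{ab}$
misses at least one of these cycles. By Lemma~\ref{lem:cycle}, every vertex of
$P_{ab}$ dominates every edge of $P_{cd}$. The same argument works for any two
opposite paths, so Lemma~\ref{lem:paths} applies to the pairs
\[
(P_{ab},P_{cd}),\qquad(P_{ac},P_{bd}),\qquad(P_{ad},P_{bc}).
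\]
The right sides of \eqref{eq:paths} are $4$, $3$ and $2$. Adding the three
congruences gives
\[
r(a,C_a)+r(b,C_b)+r(c,C_c)+r(d,C_d)\equiv1,
\]
which contradicts Lemma~\ref{lem:cycle}.
\end{proof}

\begin{thm}\label{thm:k23}
If $\dim(\vef{M})\le3$, then $M$ has no subdivision of $K_{2,3}$.
\end{thm}

\begin{proof}
Take orders with (V), (F) and (E), and suppose there is a subdivision of the
$K_{2,3}$ with classes $\{x,y\}$ and $\{a_1,a_2,a_3\}$. Write $X_i$ and $Y_i$
for the paths replacing $xa_i$ and $ya_i$, and $C_i$ for the cycle formed by
the four paths $X_j,Y_j$ with $j\ne i$. By (E), Lemma~\ref{lem:paths} applies
to $X_i$ and $Y_j$ whenever $i\ne j$:
\begin{multline*}
r(x,Y_j)+r(a_i,Y_j)+r(y,X_i)+r(a_j,X_i)\\
\equiv[x<y]+[x<a_j]+[a_i<y]+[a_i<a_j].
\end{multline*}
Add these six congruences. A term that does not involve both $i$ and $j$
occurs an even number of times. What remains is
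\[
r(a_1,C_1)+r(a_2,C_2)+r(a_3,C_3)\equiv\sum_{i\ne j}[a_i<a_j]=3,
\]
which contradicts Lemma~\ref{lem:cycle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Theorems~\ref{thm:bt} and~\ref{thm:k4}. Now let
$\dim(\vef{M})\le3$. By Theorems~\ref{thm:k4} and~\ref{thm:k23}, $M$ has no
subdivision of $K_4$ or $K_{2,3}$. If $M$ is connected, then $\vef{M^*}$ is
$\vef{M}$ turned upside down, so $M^*$ has no such subdivision either.

For disconnected $M$ this last step needs a small adjustment. Reverse a
realizer of $\vef{M}$ and restrict it to the faces, that is, to the vertices
of $M^*$. These orders satisfy (V) and (E) for $M^*$. Property (F) was used
only in Lemma~\ref{lem:cycle}, so we check that lemma for a cycle $C$ of $M^*$
and a face $F$ of $M$ that is not a vertex of $C$. The closure of $F$ lies
strictly on one side of $C$. For each vertex $x$ of $M$ on the other side,
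take the closed walk of $M^*$ through the faces around $x$. As $x$ is not
incident with $F$, this walk is dominated by $F$ in one of the reversed
orders. Together the walks traverse a dual edge $e^*$ once for each end of $e$
on that side, hence once if $e^*\in C$ and an even number of times otherwise.
They can thus replace the boundary walks in the proof of
Lemma~\ref{lem:cycle}, and the two counts above apply to $M^*$.

Part (ii) now follows from Theorem~\ref{thm:bt}. Part (iii) follows from the
theorem of Chartrand and Harary~\cite{CH} that a graph is outerplanar if and
only if it contains no subdivision of $K_4$ or $K_{2,3}$. Loops and parallel
edges affect neither condition.
\end{proof}

\section{Concluding remarks}

The bits $r(v,e)$ have a geometric meaning, which the proof does not need.
Place the vertices from left to right according to $L_3$, and draw each edge
$e$ as an $x$-monotone curve that passes above a spanned vertex $v$ exactly
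when $r(v,e)=1$. Lemma~\ref{lem:cycle} says that each cycle has even winding
number around each vertex not on it. Lemma~\ref{lem:paths} says that the two
paths cross an even number of times. Crossing parities in monotone drawings
are studied in~\cite{FPSS}.

Every 3-connected graph contains a subdivision of $K_4$, so
Theorem~\ref{thm:k4} also reproves the lower bound of~\cite{BT93}. Moreover,
(V), (E) and (F) never compare an edge with a face. Hence $M$ is weakly
outerplanar as soon as dimension three suffices for the poset of height two in
which each vertex lies below its incident edges and faces.

The necessary conditions of Theorem~\ref{thm:main} are not sufficient. Felsner
and Nilsson~\cite{FN} go on to determine the maximal path-like maps with
$\dim(\vef{M})=3$, and to study $\dim(\vf{M})$ for outerplanar maps. Those are
separate results and are not reproved here.

\end{document}
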